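# The κ-Poincaré algebra and the κ-Poincaré group are each other's smallest duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all Hopf algebras in non-degenerate duality with the κ-Poincaré group, and all those in non-degenerate duality with the κ-Poincaré algebra. This is done at finite κ, for every dimension $n\ge3$, signature and deformation vector. Each of the two is contained in every dual of the other, and their pairing is unique up to an automorphism. The last two statements extend to all Lorentzian quantum Poincaré groups of Lie type whose Lorentz matrix is not central.

## I. Introduction

The κ-Poincaré algebra [1] and Zakrzewski's κ-Poincaré group [2] were found by different methods. Majid and Ruegg [3] and Zaugg [4] recognised them as bicrossproducts. Kosiński and Maślanka used this to pair them, first in four dimensions [5] and then for any dimension and metric [6]. Later work produced a version of the algebra with numerical κ [7], a $C^*$-version of the group [8], and universal $T$-matrices in $1+1$ dimensions [9].

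A pairing does not by itself make either object determine the other. The functions on the classical Poincaré group pair non-degenerately with the enveloping algebra, but also with the group algebra of any Zariski dense subgroup. These two partners share only the scalars. The search for a distinguished partner of an infinite-dimensional Hopf algebra was taken up by Li and Liu [10], who constructed minimal ones in Gelfand–Kirillov dimension one.

We show that the κ-deformation removes the ambiguity.

* Every dual of the group contains the algebra, and every dual of the algebra contains the group (Theorems 1 and 2). We prove this for a class of bicrossproducts, with a necessary and sufficient condition for a smallest dual to exist.
* The non-degenerate pairing is unique up to an automorphism (Theorem 3).
* Both finite duals are computed and all duals are listed (Theorems 4 and 5). The κ-Poincaré algebra has exactly five duals, or two if the deformation is lightlike.

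The pairing itself is that of [3], [5], [6], and its factorised form comes from Majid's theory of bicrossproducts [11]. We derive it again because we need it at numerical κ and in greater generality. Decompositions of finite duals similar to Lemma 2 occur in [12], [13]. All our results are algebraic.

## II. The κ-Poincaré algebra and κ-Poincaré group

**II.1. The κ-Poincaré algebra.** Let $V=\mathbb C^n$, $n\ge3$, carry the complexification $(\,,)$ of a real non-degenerate metric. Let $e_\mu$ be a real basis and $e^\mu$ the dual basis. The vector $e_0$ may be timelike, spacelike or null. For a real number $\kappa\neq0$ put $\tau=(i/\kappa)e_0$, and write $(u\wedge w)z=(w,z)u-(u,z)w$. Repeated indices are summed.

The algebra $\mathcal U_\kappa$ is generated by $\mathfrak{so}(V)$, by commuting elements $p_z$ linear in $z\in V$, and by the inverse of $q=1-p_\tau$. With $p_\mu=p_{e_\mu}$ and $p=e^\mu p_\mu$, the remaining rules are

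$$[X,p_z]=p_{Xz}-p_{X\tau}\,p_z+\tfrac12(X\tau,z)(p,p),\tag{1}$$

$$\Delta p_z=p_z\otimes q+1\otimes p_z,\qquad \Delta X=X\otimes1+1\otimes X+(e^\mu\wedge X\tau)\otimes p_\mu .\tag{2}$$

Covariant momenta of this kind appear in [14]. The substitution $M_{\alpha\beta}=i\,e_\alpha\wedge e_\beta$, $P_j=ip_j$ $(j\ge1)$, $q=e^{-P_0/\kappa}$ gives the commutators and coproducts of [5], [6]. As in [7], we take $q^{\pm1}$ rather than $P_0$ as generators. The algebra with $P_0$ adjoined appears in Theorem 4.

**II.2. The κ-Poincaré group.** The Hopf algebra $\mathcal O_\kappa$ is generated by $\mathbb C[SO(V)]$, with coordinate matrix $\Lambda$, and by elements $x^\mu$. For $x_u=u_\mu x^\mu$ the rules are

$$[x_u,x_w]=(\tau,u)x_w-(\tau,w)x_u,\qquad[\Lambda,x_u]=\big(u\wedge(\Lambda\tau-\tau)\big)\Lambda,\tag{3}$$

$$\Delta x^\mu=\Lambda^\mu{}_\nu\otimes x^\nu+x^\mu\otimes1 .\tag{4}$$

Its bicrossproduct structure [6, §3] places it in the following class.

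A Hopf algebra $\mathcal O$ is of *Lie type* if:

* it contains, as a Hopf subalgebra, the coordinate ring $A=\mathbb C[K]$ of a connected affine algebraic group;
* it contains a Lie algebra $\mathfrak b$ with $[A,\mathfrak b]\subset A$, having a finite basis $x^\mu$ that obeys (4) for a rational representation $\Lambda$ of $K$ on a space $V$;
* multiplication $U(\mathfrak b)\otimes A\to\mathcal O$ is bijective.

We call $\mathcal O$ *irreducible* if, moreover, $K\ne1$ is semisimple and $\Lambda$ is faithful and irreducible. Examples are $\mathcal O_\kappa$, the classical Poincaré group and the ϱ-Poincaré group [15].

Put $\mathfrak k=\operatorname{Lie}K$, and let $M\subset K$ be the common zero set of the functions $[a,x]$, $a\in A$, $x\in\mathfrak b$. For $\mathcal O_\kappa$, (3) shows that $M$ is the stabiliser of $\tau$.

**II.3. Duality.** The finite dual $\mathcal O^\circ$ consists of the matrix coefficients of finite-dimensional $\mathcal O$-modules. By a *dual* of $\mathcal O$ we mean a Hopf subalgebra of $\mathcal O^\circ$ that separates the elements of $\mathcal O$. Equivalently, it is a Hopf algebra together with a non-degenerate Hopf pairing with $\mathcal O$, up to isomorphisms preserving the pairing.

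We use four standard facts [16], [17].

* **(F1)** A cocommutative Hopf algebra over $\mathbb C$ is $U(\mathfrak h)\rtimes\mathbb C\Gamma$, where $\mathfrak h$ and $\Gamma$ are its primitive and group-like elements. In particular $A^\circ=U(\mathfrak k)\rtimes\mathbb CK$, and $U(\mathfrak k)k$ consists of the functionals killing a power of the maximal ideal of $k$. For connected $K$, $U(\mathfrak k)$ separates $A$.
* **(F2)** A Hopf module over a Hopf algebra $H$ is the tensor product of $H$ with its coinvariants.
* **(F3)** The Hopf subalgebras of $\mathbb C[G]$ are the $\mathbb C[G/Z]$ with $Z$ closed and normal.
* **(F4)** For semisimple $K$ with universal cover $\tilde K$, one has $U(\mathfrak k)^\circ=\tilde A:=\mathbb C[\tilde K]$. This algebra has an invariant integral with $\int1=1$.

Give $U(\mathfrak b)$ its primitive coproduct and put $T=U(\mathfrak b)^\circ$. For $s\in U(\mathfrak b)$ and $a\in A$, the formula $\pi(sa)=\varepsilon(a)s$ defines a Hopf map $\mathcal O\to U(\mathfrak b)$. By (4), the right ideal $\mathfrak b\mathcal O$ is a coideal. Hence

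$$f(sa)=f(s)\varepsilon(a),\qquad\varphi(sa)=\varepsilon(s)\varphi(a)$$

embed the algebras $U(\mathfrak b)^*\ni f$ and $A^*\ni\varphi$ in $\mathcal O^*$. We use these embeddings throughout. We also write $(y\rightharpoonup\varphi)(y')=\varphi(y'y)$, and $X^\mu{}_\nu=X(\Lambda^\mu{}_\nu)$ for $X\in\mathfrak k$.

**Lemma 1.** *Let $\mathcal O$ be of Lie type.*

(i) *$(f\varphi)(sa)=f(s)\varphi(a)$.*

(ii) *$\mathfrak k$ is a $\mathfrak b$-module under $\rightharpoonup$, with $(x\rightharpoonup X)(a)=X([a,x])$. For a basis $X_i$, define $c_{ji}\in T$ by $s\rightharpoonup X_i=c_{ji}(s)X_j$. Then $X_i\in\mathcal O^\circ$ and*
$$\Delta X_i=1\otimes X_i+X_j\otimes c_{ji}.\tag{5}$$

(iii) *For $X\in\mathfrak k$, the map $[X,\cdot\,]$ is a derivation of $U(\mathfrak b)^*$ preserving $T$, and*
$$[X,f](1)=0,\qquad[X,f](x^\mu)=X^\mu{}_\nu f(x^\nu).\tag{6}$$

*Proof.* (i) The homomorphism $(\pi\otimes\mathrm{id})\Delta$ sends $x$ to $x\otimes1+1\otimes x$ and $a$ to $1\otimes a$. Apply $f\otimes\varphi$ to its value on $sa$.

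(ii) The functional $x\rightharpoonup X$ kills $\mathfrak b\mathcal O$. On $A$ it is $a\mapsto X([a,x])$, a derivation at the identity because $\varepsilon([a,x])=0$. Also $a\rightharpoonup X=\varepsilon(a)X+X(a)1$. Thus $\mathbb C1\oplus\mathfrak k$ is an $\mathcal O$-module, in which $y\rightharpoonup X=X(y)1+\pi(y)\rightharpoonup X$. This is (5).

(iii) Put $y=(\mathrm{id}\otimes f)\Delta s$, using the coproduct of $\mathcal O$. Then
$$(Xf)(sa)=X(ya)=X(y)\varepsilon(a)+f(s)X(a).$$
By (i), $[X,f]$ is the extension of $(Xf)|_{U(\mathfrak b)}$. It lies in $T$ when $f$ does. Evaluation on $1$ and on (4) gives (6). ∎

**Lemma 2.** *$M$ is a closed subgroup normalising $T$, and multiplication gives*
$$\mathcal O^\circ=T\otimes U(\mathfrak k)\otimes\mathbb CM.\tag{7}$$

*Proof.* A character of $\mathcal O$ kills commutators, so it restricts to a point of $M$. Conversely, the maximal ideal of $m\in M$ is $\mathfrak b$-stable, so the extension of $m$ is a character. Thus $M$ is a subgroup and lies in $\mathcal O^\circ$. The subalgebra $T\subset\mathcal O^\circ$ is defined by $f(ya)=f(y)\varepsilon(a)$, and conjugation by a character preserves this condition. By Lemma 1, the right side of (7) embeds in the left.

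Let $\psi\in\mathcal O^\circ$ kill an ideal $I$ of finite codimension. Then $\mathfrak b$ acts by derivations on the finite-dimensional commutative algebra $A/(I\cap A)$. In characteristic zero such derivations take values in the radical, so all zeros of $I\cap A$ lie in $M$. The bilinear form $\psi(sa)$ factors through $U(\mathfrak b)/(I\cap U(\mathfrak b))\times A/(I\cap A)$. By (F1) and Lemma 1(i), $\psi$ belongs to the right side. ∎

**II.4. The structure of the action and coaction.** Let $R$ be the smallest Hopf subalgebra of $T$ that contains the $c_{ji}$ and is stable under $[\mathfrak k,\cdot\,]$. By (5), $S(X_i)=-X_jS(c_{ji})$, so
$$\mathcal U=R\cdot U(\mathfrak k)\cong R\otimes U(\mathfrak k)$$
is a Hopf subalgebra of $\mathcal O^\circ$. Put $(\partial^\mu f)(s)=f(x^\mu s)$.

**Lemma 3.** *Let $\mathcal O$ be irreducible, with $A$ not central. Then $\mathcal U$ is a dual of $\mathcal O$, and $R=\mathbb C[B]$ for a connected affine algebraic group $B$. There are $v_{X,\mu}\in R$ with $\varepsilon(v_{X,\mu})=0$ such that*
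$$[X,f]=v_{X,\mu}\,\partial^\mu f\qquad(f\in T).\tag{8}$$

*Proof.* By (6), the annihilator of $R$ in $\mathfrak b$ is a $\mathfrak k$-submodule, so it is $0$ or $\mathfrak b$. In the second case the $X_i$ are primitive by (5). Then $U(\mathfrak k)$ is a cocommutative Hopf subalgebra of $\mathcal O^\circ$, so it kills every $[a,x]$. This would make $A$ central.

Therefore $R|_{\mathfrak b}=\mathfrak b^*$. Now $U(\mathfrak b)^*$ is a ring of formal power series, and $R$ contains a system of coordinates for it. So $R$ separates $U(\mathfrak b)$, and $\mathcal U$ separates $\mathcal O$ by Lemma 1(i).

The $\partial^\mu$ form a basis of the module of derivations of $U(\mathfrak b)^*$. This gives (8) with $v_{X,\mu}\in U(\mathfrak b)^*$, and (6) gives $\varepsilon(v_{X,\mu})=0$. Since $\partial^\mu f=f_{(1)}(x^\mu)f_{(2)}$, we have
$$[X,f_{(1)}]\,S(f_{(2)})=f(x^\mu)\,v_{X,\mu}.$$
Letting $f$ run over $R$ shows that $v_{X,\mu}\in R$.

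The Hopf subalgebra generated by the $c_{ji}$ and $v_{X_i,\mu}$ is stable under the $\partial^\mu$, hence under $\mathfrak k$. It therefore equals $R$. Thus $R$ is a finitely generated commutative Hopf domain. ∎

**Lemma 4.** *For $\mathcal O=\mathcal O_\kappa$ one has $\mathcal U=\mathcal U_\kappa$ and $B=\{p\in V:(\tau,p)\ne1\}$.*

*Proof.* By (3), for each $z\in V$ the matrices
$$x_u\mapsto\begin{pmatrix}0&(z,u)\\0&-(\tau,u)\end{pmatrix}$$
represent $\mathfrak b$. Let $p_z,q\in T$ be the coefficients in the second column. Then $q$ is group-like, $\Delta p_z$ is as in (2), and
$$p_z(x_{u_1}\cdots x_{u_r})=(z,u_1)\prod_{j\ge2}\big(-(\tau,u_j)\big).$$
In particular $q=1-p_\tau$. The $p_\mu$ have independent linear parts, so they are algebraically independent.

By (3), $x_u\rightharpoonup X=u\wedge X\tau$. Since $(u\wedge X\tau)\tau=-(\tau,u)X\tau$, iteration gives
$$s\rightharpoonup X=\varepsilon(s)X+p(s)\wedge X\tau.$$
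So (5) becomes the second formula of (2), and the $c_{ji}$ generate the Hopf algebra $\mathbb C[p_\mu,q^{-1}]$. It remains to prove (1), which also shows that this algebra is $\mathfrak k$-stable.

Put $w=X\tau$. By (2), the family $C^X_z=[X,p_z]$ satisfies
$$\Delta C_z^X=C^X_z\otimes q+1\otimes C^X_z-p_z\otimes C^X_\tau+C_z^{e^\mu\wedge w}\otimes p_\mu q.\tag{9}$$
By induction on the length of monomials, a solution of (9) is determined by its values on $1$ and on $\mathfrak b$.

The right side of (1) is $\Phi^X_z=p_{Xz}+Q(p)$, where $Q(p)=\frac12(w,z)(p,p)-p_wp_z$. It has the values prescribed by (6). Mark the second tensor factor by a prime, so that $\Delta p=q'p+p'$. We have
$$\Phi^X_\tau=qp_w,\qquad \Phi_z^{p'\wedge w}(p)=(w,z)(p,p')-p_wp'_z+(q'-1)Q(p).$$
With $\Phi$ in place of $C$, both sides of (9) therefore equal
$$q'p_{Xz}+p'_{Xz}+q'^2Q(p)+Q(p')+q'\big[(w,z)(p,p')-p_wp'_z-p_zp'_w\big].$$
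Hence $C=\Phi$. ∎

## III. The proof of duality

In Theorems 1–3, $\mathcal O$ is irreducible of Lie type. The condition we need is

> **(N)** $K$ has no proper closed connected normal subgroup $K'$ such that $K=K'M$ and $\mathbb C[K/K']$ is central in $\mathcal O$.

Taking $K'=1$ shows that (N) forces $A$ to be non-central. The converse holds when $\mathfrak k$ is simple, which covers $SO(n)$ for $n\ne4$.

The converse also holds for $n=4$ in Lorentz signature, if $\mathcal O$ has an involution fixing the $\Lambda^\mu{}_\nu$. Indeed, the involution exchanges the function algebras of the two simple quotients of $K$. Together they generate $\mathbb C[K/\pm1]$, over which $A$ is algebraic. So if one of them is central, so is $A$.

Finally, $\mathcal O_\kappa$ satisfies (N) in every dimension and signature. If $\mathbb C[K/K']$ is central, Lemma 1(ii) gives $\mathfrak b\rightharpoonup\mathfrak k\subset\operatorname{Lie}K'$. But $\mathfrak k\tau=\tau^\perp$, so the elements $u\wedge X\tau$ span $V\wedge\tau^\perp=\mathfrak{so}(V)$.

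**Theorem 1.** *$\mathcal O$ has a smallest dual if and only if (N) holds, and this dual is then $\mathcal U$. In particular, every dual of $\mathcal O_\kappa$ contains $\mathcal U_\kappa$.*

The main step is the next lemma, which does not require irreducibility.

**Lemma 5.** *Let $\mathcal O$ be of Lie type and let $H\subset\mathcal O^\circ$ be a Hopf subalgebra. Using (F1) and (7), write $H|_A=U(\mathfrak h)\rtimes\mathbb C\Gamma$ with $\mathfrak h\subset\mathfrak k$ and $\Gamma\subset M$.*

(i) *For each $X\in\mathfrak h$ there is $f_X\in T$ with $X+f_X\in H$.*

(ii) *$\mathfrak h$ is a $\mathfrak b$-submodule of $\mathfrak k$.*

(iii) *$T_H=H\cap T$ contains the matrix coefficients of this module and is stable under $[\mathfrak h,\cdot\,]$.*

*Proof.* By (7), $\mathcal O^\circ$ is the direct sum of the subcoalgebras $TU(\mathfrak k)m$, and $H$ splits accordingly. So $H_1=H\cap TU(\mathfrak k)$ restricts onto $U(\mathfrak h)$.

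Filter $TU(\mathfrak k)$ by degree in $\mathfrak k$. Then $\operatorname{gr}H_1$ is a graded sub-bialgebra of the commutative bialgebra $T\otimes\operatorname{Sym}\mathfrak k$, and its degree zero part is $T_H$. By (5), the component of the coproduct whose first leg has degree zero is
$$f\otimes\omega\mapsto f_{(1)}\otimes(f_{(2)}\otimes\omega).$$
It makes $\operatorname{gr}H_1$ a Hopf module over $T_H$. By (F2), $\operatorname{gr}H_1=T_H\otimes W$ with $W\subset\operatorname{Sym}\mathfrak k$.

The space $W$ is the image of $\operatorname{gr}H_1$ under $\varepsilon\otimes\mathrm{id}$. It is thus a graded sub-bialgebra of $\operatorname{Sym}\mathfrak k$ for the primitive coproduct, and by (F1) it is generated by $W_1$. Hence $H_1$ is generated by $T_H$ and elements $X+f_X$ with $X\in W_1$. Because
$$[X+f_X,Y+f_Y]=[X,Y]+[X,f_Y]-[Y,f_X],\tag{10}$$
$W_1$ is a Lie subalgebra. Restriction to $A$ gives $U(W_1)=U(\mathfrak h)$, which proves (i).

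Evaluate the second leg of $\Delta(X+f_X)\in H\otimes H$ on $x\in\mathfrak b$. The result lies in $H$ and in $(x\rightharpoonup X)+T$, which proves (ii). Evaluating the first leg on $a\in A$ with $\varepsilon(a)=0$ gives the coefficient $s\mapsto(s\rightharpoonup X)(a)$. Finally, $[X,f]=[X+f_X,f]\in T_H$ for $f\in T_H$. ∎

*Proof of Theorem 1.* Assume (N), and let $H$ be a dual. Since $H|_A$ separates $A$, a closed subgroup that contains $\Gamma$ and whose Lie algebra contains $\mathfrak h$ must be $K$. Applied to the normaliser of $\mathfrak h$, this shows that $\mathfrak h$ is an ideal. Let $K'$ be the corresponding connected normal subgroup. The same observation gives $K'M=K$.

We claim that $\mathbb C[K/K']$ is central. Let $a\in\mathbb C[K/K']$, $x\in\mathfrak b$, $\gamma\in\Gamma$ and $\varphi\in U(\mathfrak h)\gamma$. By (5) and Lemma 5(ii),
$$\Delta\big(U(\mathfrak h)\gamma\big)\subset U(\mathfrak h)\gamma\otimes\mathcal O^\circ .$$
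So $\psi=x\rightharpoonup\varphi$ lies in $U(\mathfrak h)\gamma$, and its restriction to $\mathbb C[K/K']$ is a multiple of $\gamma$. Since $\varphi$ kills $\mathfrak b\mathcal O$,
$$\varphi([a,x])=\psi(a)=\psi(1)\,a(\gamma)=\varphi(x)\,a(\gamma)=0 .$$
These $\varphi$ separate $A$, so $[a,x]=0$. Condition (N) now gives $\mathfrak h=\mathfrak k$.

By Lemma 5(iii), $R\subset H$. Evaluating the first leg of $\Delta(X+f_X)$ on $x^\mu$ shows that $\partial^\mu f_X\in H$. By (8), $[Y,f_X]\in H$ for all $X,Y\in\mathfrak k$. By (10), $[X,Y]\in H$. As $\mathfrak k=[\mathfrak k,\mathfrak k]$, we get $\mathcal U\subset H$. By Lemma 3, $\mathcal U$ is itself a dual.

Conversely, let $K'$ violate (N), and put $\mathfrak h=\operatorname{Lie}K'$. Then $\mathfrak b\rightharpoonup\mathfrak k\subset\mathfrak h$, so $T\,U(\mathfrak h)\,\mathbb CM$ is a Hopf subalgebra. By Ado's theorem $T|_{\mathfrak b}=\mathfrak b^*$, so $T$ separates $U(\mathfrak b)$. Since $K=K'M$, the space $U(\mathfrak h)\mathbb CM$ separates $A$. Thus $T\,U(\mathfrak h)\,\mathbb CM$ and $T\,U(\mathfrak k)$ are both duals. Their intersection $T\,U(\mathfrak h)$ does not separate $\mathbb C[K/K']$, so it contains no dual. ∎

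**Theorem 2.** *If $A$ is not central, then $\mathcal O$ is the smallest dual of $\mathcal U$. In particular, every dual of $\mathcal U_\kappa$ contains $\mathcal O_\kappa$.*

*Proof.* Reverse both the product and the coproduct of $\mathcal U$. By (5) and Lemma 3, the result is of Lie type, with $B$ in place of $K$ and $\mathfrak k$ in place of $\mathfrak b$. The reversal does not change which subspaces of the finite dual are Hopf subalgebras. So Lemmas 1, 2 and 5 apply. In particular
$$\mathcal U^\circ=\mathbb CF\otimes U(\mathfrak c)\otimes\tilde A,\tag{11}$$
where $\mathfrak c=\operatorname{Lie}B$ and $F\subset B$ is the zero set of $[\mathfrak k,R]$.

By Lemma 1(i), the embedding $\mathcal O\to\mathcal U^\circ$ identifies $A$ with its usual copy in $\tilde A$, and $\mathfrak b$ with a subspace of $\mathfrak c$. An element $X\in\mathfrak k$ acts on $\mathfrak c$ by $\xi\mapsto\xi([X,\cdot\,])$. By (8),
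$$\xi([X,f])=\xi(v_{X,\mu})f(x^\mu),$$
so $\mathfrak k$ maps $\mathfrak c$ into $\mathfrak b$. By (6), $\mathfrak b$ is an irreducible submodule with matrix coefficients $\Lambda^\mu{}_\nu$.

Let $H$ be a dual of $\mathcal U$, with $H|_R=U(\mathfrak h)\rtimes\mathbb C\Gamma$. By Lemma 5(ii), either $\mathfrak h\supset\mathfrak b$ or $\mathfrak h\cap\mathfrak b=0$.

In the second case $\mathfrak k$ acts trivially on $\mathfrak h$. By the analogue of (5), the elements of $\mathfrak h$ are then primitive in $\mathcal U^\circ$. With $\Gamma$ they generate a cocommutative Hopf subalgebra, which kills all commutators $[X,f]$. Since it separates $R$, we get $[\mathfrak k,R]=0$. This contradicts (6), because $R|_{\mathfrak b}=\mathfrak b^*$.

So $\mathfrak h\supset\mathfrak b$. Lemma 5(iii) gives $\Lambda^\mu{}_\nu\in H$, hence $A\subset H$. Lemma 5(i) gives $y^\mu=x^\mu+a^\mu\in H$ with $a^\mu\in\tilde A$. By (4),
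$$\Delta y^\mu-\Lambda^\mu{}_\nu\otimes y^\nu-y^\mu\otimes1=\Delta a^\mu-\Lambda^\mu{}_\nu\otimes a^\nu-a^\mu\otimes1 .$$
This element lies in $(H\cap\tilde A)^{\otimes2}$. Applying $\mathrm{id}\otimes\int$ gives
$$\textstyle\big(\int a^\mu\big)1-\big(\int a^\nu\big)\Lambda^\mu{}_\nu-a^\mu\in H .$$
Thus $a^\mu\in H$, so $x^\mu\in H$ and $\mathcal O\subset H$. ∎

**Theorem 3.** *If $A$ is not central, every non-degenerate Hopf pairing of $\mathcal O$ with $\mathcal U$ is the standard one composed with a unique Hopf automorphism of $\mathcal O$.*

*Proof.* We first show that a Hopf subalgebra $L\subset\mathcal O$ not contained in $A$ equals $\mathcal O$. Filter by degree in $\mathfrak b$. Then $\operatorname{gr}\mathcal O=\mathbb C[V\rtimes K]$, and $\operatorname{gr}L=\mathbb C[(V\rtimes K)/Z]$ by (F3). Since $L\not\subset A$, the normal subgroup $Z$ does not contain $V$. Irreducibility gives $Z\cap V=0$, so $Z$ centralises $V$. Faithfulness then gives $Z=1$, and $L=\mathcal O$.

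A non-degenerate pairing defines a Hopf embedding $j:\mathcal O\to\mathcal U^\circ$ whose image is a dual. By Theorem 2, $j(\mathcal O)\supset\mathcal O$. The Hopf subalgebra $j^{-1}(\mathcal O)$ is isomorphic to $\mathcal O$, so it is not commutative and does not lie in $A$. It therefore equals $\mathcal O$, and $j$ is an automorphism. ∎

We now list all duals in the κ-case. Let $\ell\in T$ be the primitive element with $\ell(x_u)=(\tau,u)$. Then $q=e^{-\ell}$, and $P_0=\kappa\ell$ is the usual energy. From (1), $[X,\ell]=p_{X\tau}$.

An element $m\in M$ fixes $\tau$. Comparing values on generators shows that conjugation by $m$ fixes $\ell$ and each character $e^{\lambda\ell}$. We identify $(m,\lambda)\in M\times\mathbb C$ with $me^{\lambda\ell}$, so that $q$ generates $1\times\mathbb Z$.

**Theorem 4.** *Multiplication gives*
$$\mathcal O_\kappa^\circ=\mathcal U_\kappa\otimes D',\qquad D'=\operatorname{span}\{\ell^k m\,e^{\lambda\ell}:\ k\ge0,\ m\in M,\ 0\le\operatorname{Re}\lambda<1\}.\tag{12}$$
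*The duals of $\mathcal O_\kappa$ are exactly*
$$\mathcal U_\kappa\cdot\mathbb C\Gamma\qquad\text{and}\qquad\mathcal U_\kappa\cdot\mathbb C[P_0]\cdot\mathbb C\Gamma,$$
*where $\Gamma$ runs over the subgroups of $M\times\mathbb C$ containing $1\times\mathbb Z$. These duals are pairwise distinct.*

For (12) we need a description of $T$. Choose $u_0\in V$ with $(\tau,u_0)=1$.

**Lemma 6.** *$T=\operatorname{span}\{\ell^ke^{\lambda\ell}\}\otimes\mathbb C[p_z:z\perp u_0]$, and the $\ell^ke^{\lambda\ell}$ are linearly independent.*

*Proof.* Put $t=x_{u_0}$ and $\mathfrak n=\{x_u:u\perp\tau\}$. Then $\mathfrak n$ is abelian, $[t,x]=x$ for $x\in\mathfrak n$, and $U(\mathfrak b)=\mathbb C[t]\otimes\operatorname{Sym}\mathfrak n$. In a finite-dimensional module, $\mathfrak n$ raises the eigenvalues of $t$ and so acts nilpotently. Hence $T\subset\mathbb C[t]^\circ\otimes\operatorname{Sym}(\mathfrak n^*)$.

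The $\ell^ke^{\lambda\ell}$ factor through $\mathbb C[t]$ and form a basis of $\mathbb C[t]^\circ$. Polynomials in the $p_z$ with $z\perp u_0$ kill the coideal $tU(\mathfrak b)$ and restrict isomorphically onto $\operatorname{Sym}(\mathfrak n^*)$. For $h$ of the first kind and $g$ of the second,
$$(hg)(t^k\omega)=h(t^k)g(\omega)\qquad(\omega\in\operatorname{Sym}\mathfrak n).$$
So these products fill the tensor product. ∎

*Proof of Theorem 4.* We have $R=\mathbb C[q^{\pm1}]\otimes\mathbb C[p_z:z\perp u_0]$. Also, multiplication $U(\mathfrak k)\otimes T\to TU(\mathfrak k)$ is bijective, as one sees on the associated graded spaces. So (12) follows from (7) and Lemma 6.

Conjugation by a group-like element permutes the duals, so it preserves the smallest one. Together with $[X,\ell]=p_{X\tau}$, this shows that the listed spaces are Hopf subalgebras. They contain $\mathcal U_\kappa$, so they are duals. By (12), their intersections with the cocommutative Hopf algebra $D=\mathbb C[\ell]\otimes\mathbb C[M\times\mathbb C]$ are $\mathbb C\Gamma$ and $\mathbb C[\ell]\otimes\mathbb C\Gamma$. Here $\mathbb C[M\times\mathbb C]$ denotes the group algebra. Hence they are distinct.

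Now let $H$ be any dual, so that $H\supset\mathcal U_\kappa$. As $D'$ is a subcoalgebra, $E=\mathrm{id}\otimes\varepsilon:\mathcal O_\kappa^\circ\to\mathcal U_\kappa$ is a left $\mathcal U_\kappa$-linear coalgebra map. The coaction $(E\otimes\mathrm{id})\Delta$ makes $H$ a Hopf module with coinvariants $H\cap D'$. By (F2),
$$H=\mathcal U_\kappa\cdot(H\cap D')=\mathcal U_\kappa\cdot(H\cap D).$$
Finally, $H\cap D$ contains $q$ and has the required form by (F1). ∎

For the other direction, write $\tilde A=\mathbb C[\operatorname{Spin}(V)]=\tilde A_0\oplus\tilde A_1$. Here $\tilde A_0=A$, and $\tilde A_1$ is spanned by the coefficients of the representations of half-integer spin.

**Theorem 5.** *For $\mathcal U_\kappa$, the group $F$ in (11) is trivial if $(\tau,\tau)=0$. Otherwise it has order two, and its generator $\sigma$ satisfies $\sigma(q)=-1$. One has*
$$\mathcal U_\kappa^\circ=\bigoplus_{(\gamma,k)\in F\times\mathbb Z_2}\gamma\,\mathcal O_\kappa\tilde A_k .\tag{13}$$
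*The duals of $\mathcal U_\kappa$ are the sums over subgroups of $F\times\mathbb Z_2$. Thus there are five for a timelike or spacelike deformation, and two for a lightlike one.*

*Proof.* By (1), $[X,p_\tau]=qp_{X\tau}$. So a point of $F$ is orthogonal to $\mathfrak k\tau=\tau^\perp$, that is, $p=r\tau$ with $r\in\mathbb C$. At such a point (1) takes the value
$$\big(\tfrac12r^2(\tau,\tau)-r\big)(X\tau,z).$$
This vanishes for all $X,z$ exactly when $r=0$ or $r(\tau,\tau)=2$. In the second case $q=-1$. This determines $F$. Since $\dim B=n$, we have $\mathfrak c=\mathfrak b$, and (11) becomes (13). Each summand is a subcoalgebra.

We next check that (13) is an algebra grading. For $x\in\mathfrak b$, the derivation $[x,\cdot\,]$ of $\tilde A$ is the unique extension of a derivation of $A$. So it commutes with the deck involution and preserves $\tilde A_1$. Conjugation by $\sigma$ preserves $\mathcal O_\kappa$ by Theorem 2, and $\tilde A$ by Lemma 2. It therefore preserves their intersection $A$ and the complementary subcoalgebra $\tilde A_1$. Hence the summands multiply according to the law of $F\times\mathbb Z_2$. The antipode preserves each summand, because this group has exponent two. So the sums over subgroups are duals.

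Any dual $H$ contains $\mathcal O_\kappa$, and it splits along (13) because it is a subcoalgebra. If it meets a summand non-trivially, the intersection contains an element $y$ with $\varepsilon(y)=1$. For every $y'$ in that summand,
$$y'=\big(y'S(y_{(1)})\big)\,y_{(2)}\in\mathcal O_\kappa H=H .$$
Thus $H$ is a sum of whole summands. Their indices form a subgroup, since $\varepsilon$ is multiplicative. ∎

Three consequences follow.

1. By (13), a finite-dimensional $\mathcal U_\kappa$-module comes from a corepresentation of the κ-Poincaré group if and only if it has integer spin and $-1$ is not an eigenvalue of $q$.
2. The proof of Theorem 2 applies unchanged with $R[\ell]$ in place of $R$. So $\mathcal O_\kappa$ is also the smallest dual of the algebra with $P_0$ adjoined, which is the form used in [5].
3. A Hopf $*$-structure on $\mathcal O$ induces one on $\mathcal O^\circ$, and the latter permutes the duals. Under (N) it must preserve $\mathcal U$, so the duality is automatically one of Hopf $*$-algebras.

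## References

[1] J. Lukierski, H. Ruegg, A. Nowicki, V. N. Tolstoy, Phys. Lett. B 264 (1991) 331; J. Lukierski, A. Nowicki, H. Ruegg, Phys. Lett. B 293 (1992) 344.

[2] S. Zakrzewski, J. Phys. A 27 (1994) 2075.

[3] S. Majid, H. Ruegg, Phys. Lett. B 334 (1994) 348.

[4] P. Zaugg, *The quantum Poincaré group from quantum group contraction*, hep-th/9409100.

[5] P. Kosiński, P. Maślanka, *The duality between κ-Poincaré algebra and κ-Poincaré group*, hep-th/9411033.

[6] P. Kosiński, P. Maślanka, *The κ-Weyl group and its algebra*, q-alg/9512018.

[7] A. Borowiec, A. Pachoł, *Classical basis for κ-Poincaré algebra and doubly special relativity theories*, arXiv:0903.5251; see also arXiv:1311.4499.

[8] P. Stachura, *The κ-Poincaré group on a C\*-level*, arXiv:1809.10053.

[9] A. Ballesteros, D. Fernandez-Silvestre, I. Gutierrez-Sagredo, *Universal T-matrices for quantum Poincaré groups: contractions and quantum reference frames*, arXiv:2604.01058.

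[10] K. Li, G. Liu, *The finite duals of affine prime regular Hopf algebras of GK-dimension one*, arXiv:2103.00495.

[11] S. Majid, *Foundations of Quantum Group Theory*, Cambridge University Press, 1995, Ch. 6.

[12] K. Brown, M. Couto, A. Jahn, *The finite dual of commutative-by-finite Hopf algebras*, arXiv:2105.13874.

[13] M. L. Reyes, *Dual coalgebras of twisted tensor products*, arXiv:2306.17261.

[14] D. Kovačević, S. Meljanac, J. Phys. A 45 (2012) 135208.

[15] G. Fabiano, G. Gubitosi, F. Lizzi, L. Scala, P. Vitale, *Bicrossproduct vs. twist quantum symmetries in noncommutative geometries: the case of ϱ-Minkowski*, arXiv:2305.00526.

[16] S. Montgomery, *Hopf Algebras and Their Actions on Rings*, AMS, 1993.

[17] G. Hochschild, *Basic Theory of Algebraic Groups and Lie Algebras*, Springer, 1981.
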